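\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hpi}{\mathcal{H}_{\pi}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\PSL}{PSL}

\title[Complete coherent systems over approximate lattices and model sets]{Complete coherent systems over approximate lattices and model sets in unimodular groups}
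\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a projective discrete series representation of formal degree $d_\pi$ of a second-countable unimodular group. We prove that a strong $k$-approximate lattice carrying a complete coherent system has density at least $d_\pi/k$. This extends a theorem of Enstad and van Velthoven to non-amenable groups and to non-uniform approximate lattices. For model sets we improve the bound to $d_\pi$. Under a Kleppner-type condition we also prove the converse, so that $d_\pi$ is the exact threshold for the existence of a complete system with a single generator. For general approximate lattices the constant $1/k$ is shown to be optimal for every $k$, and the density condition is shown to fail in $\PSL_2(\R)$ when the hull has no invariant measure.
\end{abstract}

\maketitle

\section{Introduction}

Fix a second-countable unimodular group $G$ with Haar measure $\mu$, and a projective discrete series representation $(\pi,\Hpi)$ of $G$ of formal degree $d_\pi>0$. We ask for which discrete sets $\Lambda\subseteq G$ there is a vector $g\in\Hpi$ whose coherent system
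\[
\pi(\Lambda)g=(\pi(\lambda)g)_{\lambda\in\Lambda}
\]
is \emph{complete}, i.e., has dense span in $\Hpi$. The basic examples are Gabor systems, for which $G=\R^{2d}$, $d_\pi=1$ and
\begin{equation}\label{eq:gabor}
\pi(x,\xi)g=e^{2\pi i\xi\cdot}g(\cdot-x),\qquad g\in L^2(\R^d).
\end{equation}

For a lattice $\Lambda$, the inequality $\vol(G/\Lambda)^{-1}\geq d_\pi$ is necessary, and under Kleppner's condition it is also sufficient \cite{Be04,RV22}. For unstructured sets no such restriction exists: complete Gabor systems can have arbitrarily small, and even zero, upper Beurling density \cite{Wa04,Ro04}. Enstad and van Velthoven \cite{EV25} showed that a restriction does persist for the approximate lattices of Bj\"orklund and Hartnick \cite{BH18}. Their theorem states that if $G$ is amenable, $\Lambda$ is a uniform $k$-approximate lattice and $\pi(\Lambda)g$ is complete, then the lower Beurling density satisfies
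\begin{equation}\label{eq:EV}
D^-(\Lambda)\geq d_\pi/k .
\end{equation}

To our knowledge, \eqref{eq:EV} is the best necessary condition available beyond lattices for completeness with an arbitrary generator. The related literature deals with frames. Enstad and Raum \cite{ER} obtained density conditions in all unimodular groups for frames with a localized generator; some hypothesis of this kind is needed \cite{BV26}. In the direction of existence, Kreisel \cite{Kr16} constructed Gabor frames over quasicrystals with several generators. Liu, Ma and Zheng \cite{LMZ26} did so for repetitive aperiodic Delone sets of finite local complexity and lower density above $1$, with a generator that takes finitely many values depending on the point.

Compared with the theorem for lattices, \eqref{eq:EV} has three limitations. It requires amenability and relative denseness, it loses a factor $k$, and it has no converse. The present paper addresses all three.

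Without amenability, density is measured as in \cite{ER}. Let $\Omega^\times(\Lambda)$ be the set of non-empty limits of left translates of $\Lambda$. A $G$-invariant probability measure $\nu$ on $\Omega^\times(\Lambda)$ has an \emph{intensity} $D(\nu)$, the expected number of points per unit volume. A uniformly discrete approximate subgroup admitting such a measure is called a \emph{strong approximate lattice}; see Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:approx}
Let $G$ be a second-countable unimodular group and let $\Lambda\subseteq G$ be a strong $k$-approximate lattice. If $\pi(\Lambda)g$ is complete for some $g\in\Hpi$, then
\[
D(\nu)\geq d_\pi/k
\]
for every $G$-invariant probability measure $\nu$ on $\Omega^\times(\Lambda)$.
\end{theorem}

In an amenable group every uniform approximate lattice is strong, and $D^-(\Lambda)=\inf_\nu D(\nu)$ by \cite[Theorem 1.2]{ER}. Hence Theorem~\ref{thm:approx} contains \eqref{eq:EV}. It also contains the necessary condition for all lattices, uniform or not.

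The main examples of approximate lattices are model sets. These are the sets $\Gamma_W=\{\gamma\in\Gamma:\gamma^*\in W\}$, where $\Gamma=\{(\gamma,\gamma^*)\}$ is the lattice of a cut-and-project scheme $(G,H,\Gamma)$ and $W\subseteq H$ is a compact window. Put
\[
\dens(W)=\frac{\mu_H(W)}{\vol((G\times H)/\Gamma)} .
\]
For regular model sets this number is the intensity of the unique invariant measure on $\Omega^\times(\Gamma_W)$ \cite{BHP18,ER}. If moreover $G$ is amenable and $\Gamma$ is uniform, it equals $D^-(\Gamma_W)=D^+(\Gamma_W)$ \cite[Theorem 7.2]{PRS22}. For model sets we remove the factor $k$ and prove a converse.

\begin{theorem}\label{thm:model}
Let $G$ be a second-countable unimodular group, let $(G,H,\Gamma)$ be a cut-and-project scheme and let $W\subseteq H$ be compact.
\begin{enumerate}[(i)]
\item If $\pi(\Gamma_W)g$ is complete for some $g\in\Hpi$, then $\dens(W)\geq d_\pi$.
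\item Assume that the scheme satisfies Kleppner's condition (Definition~\ref{def:kleppner}). If $\dens(W)\geq d_\pi$, then there is $g\in\Hpi$ such that $\pi(\Gamma_{tW})g$ is a complete Bessel sequence for almost every $t\in H$. If the interior of $W$ satisfies $\dens(W^\circ)>d_\pi$, then $g$ can be chosen so that this holds for every $t\in H$, and in particular for $\Gamma_W$ itself.
\end{enumerate}
\end{theorem}

Thus, under Kleppner's condition, some translate of the window gives a set carrying a complete system \emph{if and only if} $\dens(W)\geq d_\pi$. For trivial $H$, our condition is the usual Kleppner condition and Theorem~\ref{thm:model} is the theorem for lattices. For Gabor systems the condition holds for all but countably many dilates of any scheme, and it holds for every irreducible lattice in $\PSL_2(\R)\times\PSL_2(\R)$; see Section~\ref{sec:examples}. Part (i) improves \eqref{eq:EV} already for Gabor systems in $L^2(\R)$, by a factor of at least $2^m$ when $W$ is a symmetric convex body in $\R^m$. At the critical value $\dens(W)=d_\pi$, we do not decide whether a prescribed translate of $W$ admits a complete system.

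It was shown in \cite{EV25} that the right-hand side of \eqref{eq:EV} must depend on $k$. The next result shows that in Theorem~\ref{thm:approx} the constant cannot be improved and the invariant measure cannot be dispensed with.

\begin{theorem}\label{thm:optimal}
\begin{enumerate}[(i)]
\item Let $\pi$ be given by \eqref{eq:gabor} with $d=1$. There is $g\in L^2(\R)$ such that, for every $k\in\N$, the system $\pi(\Lambda_k)g$ is complete for some uniform $k$-approximate lattice $\Lambda_k\subseteq\R^2$ with $D^-(\Lambda_k)=D^+(\Lambda_k)=1/k$.
\item Let $\pi$ be the discrete series representation of $G=\PSL_2(\R)$ on the unweighted Bergman space. There is $g\in\Hpi$ such that, for every $n\in\N$, the system $\pi(\Lambda_n)g$ is complete for some uniform $5$-approximate lattice $\Lambda_n\subseteq G$ satisfying
\[
\sup_{x\in G}|\Lambda_n\cap xB_n|\leq 1
\]
for an open set $B_n$ of measure $\mu(B_n)=n/d_\pi$.
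\end{enumerate}
\end{theorem}

The sets in (ii) have at most $d_\pi/n$ points per unit volume in every translate of $B_n$, while $k=5$ stays fixed. By Theorem~\ref{thm:approx} they are not strong for $n>5$. Like the earlier uniform approximate lattices without invariant measure \cite{Hr20,Ma23,BH23}, they are built from a quasimorphism.

The proof of \eqref{eq:EV} in \cite{EV25} follows Ramanathan and Steger \cite{RS95} and applies the homogeneous approximation property to $\Lambda^2$. We keep the idea of enlarging $\Lambda$, but the enlargement is now an invariant random set that almost surely contains a translate of $\Lambda$. F\o lner sequences are replaced by a mean dimension for random coherent systems. For Theorem~\ref{thm:model}(ii) we take a generator at which this dimension is continuous. We then show that its synthesis operator is injective or has dense range. Sources for the individual arguments are indicated where they are used.

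Section~\ref{sec:prelim} fixes the terminology on point sets. The three theorems are proved in Section~\ref{sec:density}, and Section~\ref{sec:examples} applies them to concrete representations.

\section{Approximate lattices, point processes and model sets}\label{sec:prelim}

From now on, $G$ is a second-countable unimodular locally compact group.

\subsection{Approximate lattices}
A set $P\subseteq G$ is \emph{relatively separated} if $\sup_{x\in G}|P\cap xK|<\infty$ for every compact $K\subseteq G$. It is \emph{uniformly discrete} if $\sup_{x\in G}|P\cap xV|\leq1$ for some non-empty open $V$, and \emph{relatively dense} if $PK=G$ for some compact $K$. For amenable $G$, the Beurling densities $D^-(P)$ and $D^+(P)$ are the limits of the infimum and the supremum over $x\in G$ of $|P\cap xK_n|/\mu(K_n)$ along a strong F\o lner sequence $(K_n)$.

The \emph{hull} $\Omega(\Lambda)$ of a closed set $\Lambda$ is the closure of $\{x\Lambda:x\in G\}$ in the Chabauty--Fell topology, and $\Omega^\times(\Lambda)=\Omega(\Lambda)\setminus\{\emptyset\}$. Recall that $P_n\to P$ means the following: each point of $P$ is a limit of points $p_n\in P_n$, and each limit of points taken from a subsequence of $(P_n)$ lies in $P$. If $V$ is open and $\sup_x|\Lambda\cap xV|\leq 1$, then every member of $\Omega(\Lambda)$ satisfies the same bound.

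\begin{definition}[\cite{BH18}]
A \emph{$k$-approximate subgroup} is a set $\Lambda=\Lambda^{-1}$ containing $e$ such that $\Lambda^2\subseteq\Lambda F$ for some $F\subseteq G$ with $|F|\leq k$. A uniformly discrete $k$-approximate subgroup is a \emph{uniform $k$-approximate lattice} if it is relatively dense. It is a \emph{strong $k$-approximate lattice} if $\Omega^\times(\Lambda)$ carries a $G$-invariant probability measure.
\end{definition}

\begin{lemma}\label{lem:hull}
Let $\Lambda\subseteq G$ be closed and suppose that $\Lambda^2\subseteq\Lambda F$ with $F$ finite. Then $P\Lambda\subseteq PF$ for every $P\in\Omega(\Lambda)$.
\end{lemma}

\begin{proof}
Let $x_n\Lambda\to P$, $p\in P$ and $\lambda\in\Lambda$. Choose $\lambda_n\in\Lambda$ with $x_n\lambda_n\to p$. After passing to a subsequence, $\lambda_n\lambda=\lambda_n'y$ with $\lambda_n'\in\Lambda$ and a fixed $y\in F$. Then $x_n\lambda'_n\to p\lambda y^{-1}$, so that $p\lambda y^{-1}\in P$.
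\end{proof}

\subsection{Point processes}
We give the space of locally finite subsets of $G$ the $\sigma$-algebra generated by the maps $P\mapsto|P\cap B|$, with $B$ Borel. The points of $P$ can then be enumerated by measurable functions of $P$; see \cite[Chapter 1]{Ka17}.

By an \emph{invariant point process} we mean a probability measure $\nu$ on this space that is invariant under left translations and such that, for each compact $K$, the function $P\mapsto\sup_x|P\cap xK|$ is essentially bounded. By uniqueness of Haar measure, there is a number $D(\nu)\in[0,\infty)$, the \emph{intensity}, with
\begin{equation}\label{eq:intensity}
\int\sum_{p\in P}\varphi(p)\,d\nu(P)=D(\nu)\int_G\varphi\,d\mu
\end{equation}
for all Borel functions $\varphi\geq0$. An invariant probability measure on the hull of a uniformly discrete set is an example. In that case $D(\nu)$ is the reciprocal of the covolume defined in \cite{ER}.

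\subsection{Model sets}
A \emph{cut-and-project scheme} $(G,H,\Gamma)$ consists of a second-countable locally compact group $H$ and a lattice $\Gamma\leq G\times H$ whose projection to $G$ is injective and whose projection to $H$ has dense image. The lattice need not be uniform. Its existence forces $H$ to be unimodular. We identify $\Gamma$ with its image in $G$ and denote the $H$-component of $\gamma$ by $\gamma^*$. For $C\subseteq H$ put $\Gamma_C=\{\gamma\in\Gamma:\gamma^*\in C\}$, so that
\[
\gamma\Gamma_C=\Gamma_{\gamma^*C},\qquad \Gamma_C\gamma=\Gamma_{C\gamma^*},\qquad\gamma\in\Gamma.
\]

\begin{lemma}\label{lem:modelprocess}
Let $W\subseteq H$ be compact. Then $\Gamma_W$ is relatively separated, and there is an invariant point process $\nu_W$ with $D(\nu_W)=\dens(W)$ and the following property. A measurable, translation invariant condition on $P$ holds $\nu_W$-almost surely if and only if it holds for $P=\Gamma_{tW}$ for almost every $t\in H$.
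\end{lemma}

\begin{proof}
The map $(x,t)\Gamma\mapsto x\Gamma_{t^{-1}W}$ is well defined on $(G\times H)/\Gamma$, measurable and $G$-equivariant. Let $\nu_W$ be the image of the invariant probability measure. Each set $P=x\Gamma_{t^{-1}W}$ satisfies $P^{-1}P\subseteq\Gamma_{W^{-1}W}$. Hence, for compact $K$ and all $y\in G$,
\[
|P\cap yK|\leq|\Gamma_{W^{-1}W}\cap K^{-1}K|<\infty .
\]
Since $\sum_{p\in P}\varphi(p)=\sum_{\gamma\in\Gamma}\varphi(x\gamma)1_W(t\gamma^*)$, Weil's formula gives $D(\nu_W)=\dens(W)$. Finally, a subset of $(G\times H)/\Gamma$ is null exactly when its preimage in $G\times H$ is null, and inversion in $H$ preserves null sets. This gives the last assertion.
\end{proof}

\section{Density conditions for coherent systems}\label{sec:density}

\subsection{Coherent systems}
Let $\pi$ be a measurable map from $G$ into the unitary group of a separable Hilbert space $\Hpi$, with $\pi(e)=I$ and $\pi(x)\pi(y)=\sigma(x,y)\pi(xy)$ for scalars $\sigma(x,y)\in\T$. It is a \emph{projective discrete series representation} if it is irreducible and has a non-zero square-integrable matrix coefficient. Fix $\eta\in\Hpi$ with $\|\eta\|^2=d_\pi$. The orthogonality relations then read
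\begin{equation}\label{eq:ortho}
\int_G|\langle f,\pi(x)\eta\rangle|^2\,d\mu(x)=\|f\|^2,\qquad f\in\Hpi.
\end{equation}

For a locally finite set $P$, let $R_{g,P}$ be the orthogonal projection onto the closed span of $\pi(P)g$. The system $\pi(P)g$ is a \emph{Bessel sequence} if $\delta_p\mapsto\pi(p)g$ extends to a bounded operator $T_{g,P}\colon\ell^2(P)\to\Hpi$, the \emph{synthesis operator}. Let $L_x\colon\ell^2(P)\to\ell^2(xP)$ be the unitary $L_x\delta_p=\sigma(x,p)\delta_{xp}$. Then
\begin{equation}\label{eq:covariance}
R_{g,xP}=\pi(x)R_{g,P}\pi(x)^*,\qquad T_{g,xP}L_x=\pi(x)T_{g,P}.
\end{equation}
In particular, completeness and the Bessel property are preserved by left translations of $P$.

\begin{lemma}\label{lem:bessel}
The vectors $g$ for which $\pi(P)g$ is a Bessel sequence for every relatively separated set $P$ are dense in $\Hpi$.
\end{lemma}

\begin{proof}
For $h\in\Hpi$ and compact $K\subseteq G$, put $h_K=\int_K\langle h,\pi(y)\eta\rangle\pi(y)\eta\,d\mu(y)$. By \eqref{eq:ortho}, $h_K\to h$ as $K$ exhausts $G$. The Cauchy--Schwarz inequality and \eqref{eq:ortho} give, for $f\in\Hpi$,
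\[
\sum_{p\in P}|\langle f,\pi(p)h_K\rangle|^2\leq\|h\|^2\sum_{p\in P}\int_{pK}|\langle f,\pi(x)\eta\rangle|^2\,d\mu(x)\leq\|h\|^2\|f\|^2\sup_{x\in G}|P\cap xK^{-1}|.\qedhere
\]
\end{proof}

\subsection{The mean dimension}
Let $\nu$ be an invariant point process. A measurable enumeration of the points of $P$ turns $(\ell^2(P))_P$ into a measurable field of Hilbert spaces. The families of operators used below come from the vectors $\pi(p)g$ by taking closed spans, adjoints, products and polar decompositions, and are therefore measurable; see \cite[Part II]{Di81}.

\begin{lemma}\label{lem:faithful}
Let $(E_P)_P$ be a measurable family of orthogonal projections on $\Hpi$ with $E_{xP}=\pi(x)E_P\pi(x)^*$. If $E_P\eta=0$ almost surely, then $E_P=0$ almost surely.
\end{lemma}

\begin{proof}
We have $\|E_P\pi(x)\eta\|=\|E_{x^{-1}P}\eta\|$. By invariance of $\nu$ and Fubini's theorem, for almost every $P$ this vanishes for almost every $x$. For such $P$, \eqref{eq:ortho} shows that every $f$ in the range of $E_P$ is zero.
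\end{proof}

Define the \emph{mean dimension} of $g\in\Hpi$ by
\[
r_\nu(g)=\int\|R_{g,P}\eta\|^2\,d\nu(P)\in[0,d_\pi].
\]
The computation in the next proof is an instance of the trace property in Connes' noncommutative integration theory \cite{Co79}. For frames, arguments of this kind with the canonical Parseval frame appear in \cite{RV22,ER}. The polar decomposition and semicontinuity allow us to do without either frame bound.

\begin{proposition}\label{prop:dimension}
\begin{enumerate}[(i)]
\item The function $r_\nu$ is lower semicontinuous on $\Hpi$.
\item $r_\nu(g)=d_\pi$ if and only if $\pi(P)g$ is almost surely complete.
\item $r_\nu(g)\leq D(\nu)$ for all $g\in\Hpi$. Equality holds if $T_{g,P}$ is almost surely bounded and injective.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $\|R_{g,P}\eta\|^2=d_\pi-\inf_c\|\eta-\sum_pc(p)\pi(p)g\|^2$, where $c$ runs over the finitely supported sequences. This is lower semicontinuous in $g$, and Fatou's lemma applies.

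(ii) Apply Lemma~\ref{lem:faithful} to $E_P=I-R_{g,P}$.

(iii) By (i) and Lemma~\ref{lem:bessel}, we may assume that $\pi(P)g$ is almost surely a Bessel sequence. Let $V_P$ be the partial isometry in the polar decomposition of $T_{g,P}$, and put $v_{P,p}=V_P\delta_p$. Since $V_PV_P^*=R_{g,P}$,
\[
\|R_{g,P}\eta\|^2=\sum_{p\in P}|\langle v_{P,p},\eta\rangle|^2 .
\]
Uniqueness of the polar decomposition and \eqref{eq:covariance} give $V_{xP}L_x=\pi(x)V_P$. Therefore $|\langle v_{P,p},\pi(x)\eta\rangle|=|\langle v_{x^{-1}P,x^{-1}p},\eta\rangle|$.

Choose $\varphi\geq0$ with $\int_G\varphi\,d\mu=1$. Using in turn \eqref{eq:ortho}, the invariance of $\nu$ and the right invariance of $\mu$, we obtain
\begin{align*}
\int\sum_{p\in P}\varphi(p)\|v_{P,p}\|^2\,d\nu(P)
&=\int_G\int\sum_{p\in P}\varphi(p)|\langle v_{x^{-1}P,x^{-1}p},\eta\rangle|^2\,d\nu(P)\,d\mu(x)\\
&=\int_G\int\sum_{p\in P}\varphi(xp)|\langle v_{P,p},\eta\rangle|^2\,d\nu(P)\,d\mu(x)\\
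&=r_\nu(g).
\end{align*}
Now $\|v_{P,p}\|\leq1$, with equality if $T_{g,P}$ is injective. So both claims follow from \eqref{eq:intensity}.
\end{proof}

\subsection{Complete systems}
Both necessary conditions are deduced from the following statement, in which $\Lambda$ is an arbitrary set.

\begin{theorem}\label{thm:envelope}
Suppose that $\pi(\Lambda)g$ is complete. If $\nu$ is an invariant point process such that almost every $P$ contains a left translate of $\Lambda$, then $D(\nu)\geq d_\pi$.
\end{theorem}

\begin{proof}
The system $\pi(P)g$ is almost surely complete. Hence $d_\pi=r_\nu(g)\leq D(\nu)$ by Proposition~\ref{prop:dimension}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $\Lambda^2\subseteq\Lambda F$ with $|F|\leq k$. The image $\nu'$ of $\nu$ under $P\mapsto PF$ is an invariant point process. Since $|PF\cap B|\leq\sum_{y\in F}|P\cap By^{-1}|$ and $G$ is unimodular, $D(\nu')\leq kD(\nu)$. Every $P\in\Omega^\times(\Lambda)$ contains a point $p$, and $p\Lambda\subseteq PF$ by Lemma~\ref{lem:hull}. Theorem~\ref{thm:envelope} gives $d_\pi\leq D(\nu')\leq kD(\nu)$.
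\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}(i)]
Let $U\subseteq H$ be a compact unit neighborhood. For every $t\in H$ there is $\gamma\in\Gamma$ with $\gamma^*\in tU$, and then $\gamma\Gamma_W\subseteq\Gamma_{tUW}$. So Theorem~\ref{thm:envelope} applies to $\nu_{UW}$ and yields $\dens(UW)\geq d_\pi$. As $W$ is compact, $\mu_H(UW)$ decreases to $\mu_H(W)$ when $U$ shrinks to $\{e\}$.
\end{proof}

\subsection{Kleppner's condition}
In this subsection and the next, a scheme $(G,H,\Gamma)$ is fixed. We also fix a basis $(U_j)_{j\in\N}$ of compact symmetric unit neighborhoods in $H$ with $U_{j+1}^2\subseteq U_j$.

\begin{definition}\label{def:kleppner}
The scheme satisfies \emph{Kleppner's condition} (for $\sigma$) if every $\lambda\in\Gamma\setminus\{e\}$ has at least one of the following properties:
\begin{enumerate}
\item[(k1)] The set $\{\gamma\lambda\gamma^{-1}:\gamma\in\Gamma_U\}$ is infinite for every unit neighborhood $U\subseteq H$.
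\item[(k2)] There are $\gamma_n\in\Gamma$ commuting with $\lambda$ such that $\gamma_n^*\to e$, but $\sigma(\gamma_n,\lambda)\overline{\sigma(\lambda,\gamma_n)}$ does not converge to $1$.
\end{enumerate}
\end{definition}

For trivial $H$ this says that all non-trivial $\sigma$-regular conjugacy classes are infinite, which is the condition of \cite{Kl62}.

Define $\alpha(\gamma,\lambda)\in\T$ by $\pi(\gamma)\pi(\lambda)\pi(\gamma)^*=\alpha(\gamma,\lambda)\pi(\gamma\lambda\gamma^{-1})$. Then
\[
A_\gamma\delta_\lambda=\alpha(\gamma,\lambda)\delta_{\gamma\lambda\gamma^{-1}}
\]
defines a unitary representation of $\Gamma$ on $\ell^2(\Gamma)$ that fixes $\delta_e$. If $\gamma$ and $\lambda$ commute, then $\alpha(\gamma,\lambda)=\sigma(\gamma,\lambda)\overline{\sigma(\lambda,\gamma)}$.

The following lemma uses a convexity argument familiar from the rigidity theory of lattices in products, cf.\ \cite{Sh00}.

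\begin{lemma}\label{lem:average}
Under Kleppner's condition, there are finitely supported probability measures $m_n$ on $\Gamma_{U_n}$ such that
\[
\sum_\gamma m_n(\gamma)A_\gamma c\to c(e)\delta_e\qquad\text{for all }c\in\ell^2(\Gamma).
\]
\end{lemma}

\begin{proof}
Let $N\in\N$ and let $A$ act diagonally on $\mathcal K=\ell^2(\Gamma\setminus\{e\})^N$. We first show that a vector $\zeta\in\mathcal K$ with
\begin{equation}\label{eq:continuous}
\lim_{j\to\infty}\sup_{\gamma\in\Gamma_{U_j}}\|A_\gamma\zeta-\zeta\|=0
\end{equation}
is zero. It suffices to treat $N=1$. Suppose that $\zeta(\lambda)\neq0$, and note that
\[
|\alpha(\gamma,\lambda)\zeta(\lambda)-\zeta(\gamma\lambda\gamma^{-1})|\leq\|A_\gamma\zeta-\zeta\| .
\]
For large $j$ this gives $|\zeta(\gamma\lambda\gamma^{-1})|\geq|\zeta(\lambda)|/2$ for all $\gamma\in\Gamma_{U_j}$. As $\zeta$ is square-summable, (k1) fails for $\lambda$. The same inequality, applied to $\gamma$ commuting with $\lambda$, shows that (k2) fails. This contradicts the hypothesis.

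Now let $\xi\in\mathcal K$, and let $\mathcal C_j$ be the closed convex hull of $\{A_\gamma\xi:\gamma\in\Gamma_{U_j}\}$. The numbers $\rho_j=\dist(0,\mathcal C_j)$ increase to some $\rho\leq\|\xi\|$. By weak compactness there is $\zeta\in\bigcap_j\mathcal C_j$ with $\|\zeta\|\leq\rho$. If $\gamma\in\Gamma_{U_{j+1}}$, then $A_\gamma\zeta\in A_\gamma\mathcal C_{j+1}\subseteq\mathcal C_j$. Hence $(A_\gamma\zeta+\zeta)/2\in\mathcal C_j$, and the parallelogram law gives
\[
\|A_\gamma\zeta-\zeta\|^2\leq4(\rho^2-\rho_j^2).
\]
So $\zeta$ satisfies \eqref{eq:continuous}. It follows that $\zeta=0$, and thus $0\in\mathcal C_j$ for all $j$.

Enumerate $\Gamma\setminus\{e\}$ as $\lambda_1,\lambda_2,\dots$, and apply this to $\xi=(\delta_{\lambda_1},\dots,\delta_{\lambda_n})$ and $j=n$. We obtain $m_n$ with $\|\sum_\gamma m_n(\gamma)A_\gamma\delta_{\lambda_i}\|<1/n$ for $i\leq n$. The averages are contractions fixing $\delta_e$, so the lemma follows.
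\end{proof}

\subsection{Existence of complete systems}
Let $\B$ be the space of all $h\in\Hpi$ for which $\pi(\Gamma_{U_1})h$ is a Bessel sequence, with the norm $\|h\|_\B=\|T_{h,\Gamma_{U_1}}\|$. This norm dominates $\|h\|$ and is lower semicontinuous on $\Hpi$, so $\B$ is a Banach space. It is dense in $\Hpi$ by Lemma~\ref{lem:bessel}.

A compact set $C\subseteq H$ is covered by finitely many sets $\gamma^*U_1$. Hence $\pi(\Gamma_C)h$ is a Bessel sequence for all $h\in\B$. More precisely, there is a constant $M_C$ such that the vector $\pi(c)h:=\sum_\lambda c(\lambda)\pi(\lambda)h$ satisfies
\begin{equation}\label{eq:besselbound}
\|\pi(c)h\|\leq M_C\|c\|\,\|h\|_\B,\qquad c\in\ell^2(\Gamma_C).
\end{equation}
Since $\Gamma_{U_1}\gamma=\Gamma_{U_1\gamma^*}$, the space $\B$ is invariant under $\pi(\Gamma)$. For $c$ and $h$ as above,
\begin{equation}\label{eq:conj}
\pi(\gamma)\pi(c)\pi(\gamma)^*h=\pi(A_\gamma c)h,\qquad\gamma\in\Gamma.
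\end{equation}

If a matrix $S$ has maximal rank in a linear space of matrices, then every member of that space maps $\ker S$ into $\ran S$; this classical fact goes back at least to \cite{Fl62}. The next lemma is an analogue for the mean dimension.

\begin{lemma}\label{lem:generic}
Let $W\subseteq H$ be compact. There is $g\in\B$ such that, for each $h\in\B$,
\[
T_{h,P}(\ker T_{g,P})\subseteq\overline{\ran T_{g,P}}\qquad\text{for $\nu_W$-almost every }P.
\]
\end{lemma}

\begin{proof}
The function $r=r_{\nu_W}$ is bounded and lower semicontinuous on $\B$. Let $O_n$ be the union of all open subsets of $\B$ on which $r$ varies by at most $1/n$. If $O\subseteq\B$ is open and non-empty, then $\{h\in O:r(h)>\sup_Or-1/n\}$ is a non-empty open subset of $O_n$. So each $O_n$ is open and dense. By Baire's theorem there is $g\in\bigcap_nO_n$, and $r$ is continuous at $g$.

Fix $h\in\B$. Let $R'_P$ be the projection onto the closure of $\ran T_{g,P}+T_{h,P}(\ker T_{g,P})$. For $c\in\ell^2(P)$ and $c'\in\ker T_{g,P}$ we have
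\[
T_{g+h/n,P}(c+nc')=T_{g,P}c+T_{h,P}c'+n^{-1}T_{h,P}c .
\]
Thus the distance from any vector in $\ran R'_P$ to $\ran T_{g+h/n,P}$ tends to zero as $n\to\infty$. Consequently $\liminf_n\|R_{g+h/n,P}\eta\|\geq\|R'_P\eta\|$. By continuity of $r$ at $g$ and Fatou's lemma,
\[
\int\|R_{g,P}\eta\|^2\,d\nu_W(P)=\lim_{n\to\infty}r(g+h/n)\geq\int\|R'_P\eta\|^2\,d\nu_W(P).
\]
Since $R'_P\geq R_{g,P}$, the projections $R'_P-R_{g,P}$ annihilate $\eta$ almost surely. They are equivariant by \eqref{eq:covariance}, so they vanish almost surely by Lemma~\ref{lem:faithful}.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Assume Kleppner's condition, and let $g$ be as in Lemma~\ref{lem:generic}. Then, for almost every $t\in H$, the operator $T_{g,\Gamma_{tW}}$ is injective or has dense range.
\end{proposition}

\begin{proof}
Write $Q_t=I-R_{g,\Gamma_{tW}}$ and $N_t=\ker T_{g,\Gamma_{tW}}\subseteq\ell^2(\Gamma)$. By \eqref{eq:covariance},
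\begin{equation}\label{eq:QN}
Q_{\gamma^*t}=\pi(\gamma)Q_t\pi(\gamma)^*,\qquad N_{\gamma^*t}=L_\gamma N_t,\qquad\gamma\in\Gamma.
\end{equation}
Let $\mathcal D\subseteq\B$ be countable and dense in $\Hpi$, and let $m_n$ be as in Lemma~\ref{lem:average}.

\medskip\noindent\textbf{Step 1.} We select a conull set of parameters. Apply Lemmas~\ref{lem:generic} and \ref{lem:modelprocess} to the countably many vectors $\pi(\gamma)^*h$ with $\gamma\in\Gamma$ and $h\in\mathcal D$. For almost every $t$ we get $Q_t\pi(c)\pi(\gamma)^*h=0$ for all $c\in N_t$. Multiplying by $\pi(\gamma)$ and using \eqref{eq:conj} and \eqref{eq:QN} gives
\begin{equation}\label{eq:vanish}
Q_{\gamma^*t}\,\pi(A_\gamma c)h=0,\qquad c\in N_t,\ \gamma\in\Gamma,\ h\in\mathcal D.
\end{equation}
Next, put
\[
\varepsilon_n(t,h)=\sum_\gamma m_n(\gamma)\|Q_{\gamma^*t}h-Q_th\| .
\]
The function $t\mapsto Q_th$ is bounded and measurable, and translation is continuous in $L^1_{\mathrm{loc}}(H;\Hpi)$. Since $m_n$ is supported in $\Gamma_{U_n}$, it follows that $\varepsilon_n(\cdot,h)\to0$ in $L^1_{\mathrm{loc}}(H)$. By Fatou's lemma, for almost every $t$,
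\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\varepsilon_n(t,h)=0,\qquad h\in\mathcal D.
\end{equation}
Choose a conull set $Y\subseteq H$ on which \eqref{eq:vanish} and \eqref{eq:liminf} hold. As $\Gamma$ is countable, we may assume that $\gamma^*Y=Y$ for all $\gamma\in\Gamma$.

\medskip\noindent\textbf{Step 2.} We show that if $t\in Y$ and $Q_t\neq0$, then $c(e)=0$ for every $c\in N_t$. For $\gamma\in\Gamma_{U_1}$, the sequence $A_\gamma c$ is supported in $\Gamma_C$, where $C=U_1tWU_1$. By \eqref{eq:vanish} and \eqref{eq:besselbound}, for $h\in\mathcal D$,
\[
|\langle\pi(A_\gamma c)h,Q_th\rangle|=|\langle\pi(A_\gamma c)h,Q_th-Q_{\gamma^*t}h\rangle|\leq M_C\|c\|\,\|h\|_\B\|Q_{\gamma^*t}h-Q_th\| .
\]
Hence $c_n=\sum_\gamma m_n(\gamma)A_\gamma c$ satisfies
\[
|\langle\pi(c_n)h,Q_th\rangle|\leq M_C\|c\|\,\|h\|_\B\,\varepsilon_n(t,h).
\]
Lemma~\ref{lem:average} and \eqref{eq:besselbound} show that $\pi(c_n)h\to c(e)h$. By \eqref{eq:liminf}, therefore, $|c(e)|\,\|Q_th\|^2=0$. Some $h\in\mathcal D$ has $Q_th\neq0$, so $c(e)=0$.

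\medskip\noindent\textbf{Step 3.} Let $t\in Y$ with $Q_t\neq0$, and let $c\in N_t$ and $\lambda\in\Gamma$. The point $s=(\lambda^*)^{-1}t$ lies in $Y$. By \eqref{eq:QN}, $Q_s\neq0$ and $L_{\lambda^{-1}}c\in N_s$. Step 2 now gives $|c(\lambda)|=|(L_{\lambda^{-1}}c)(e)|=0$. Thus $N_t=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}(ii)]
Suppose that $\dens(W)\geq d_\pi$, and keep the notation of the preceding proof. All systems $\pi(\Gamma_{tW})g$ are Bessel sequences because $g\in\B$. The set $\{t:Q_t\neq0\}$ is invariant under a dense subgroup of $H$, so it is null or conull. Suppose it is conull. By Proposition~\ref{prop:dichotomy} and Lemma~\ref{lem:modelprocess}, $T_{g,P}$ is then $\nu_W$-almost surely injective, and Proposition~\ref{prop:dimension}(iii) gives
\[
r_{\nu_W}(g)=\dens(W)\geq d_\pi .
\]
By Proposition~\ref{prop:dimension}(ii), this means that $Q_t=0$ almost everywhere, a contradiction. So the set is null, which is the first assertion.

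Suppose now that $\dens(W^\circ)>d_\pi$. Choose a compact set $W'\subseteq W^\circ$ with $\dens(W')\geq d_\pi$ and a unit neighborhood $U$ with $UW'\subseteq W$. Let $g\in\B$ be given by the first assertion for $W'$. For every $t\in H$, the set $tU$ has positive measure, so it contains a point $s$ for which $\pi(\Gamma_{sW'})g$ is complete. Since $sW'\subseteq tW$, the system $\pi(\Gamma_{tW})g$ is complete as well.
\end{proof}

\subsection{Optimality}
In this subsection $\Gamma$ is a countable group, $u$ is its left regular representation, and $L(\Gamma)$ is its von Neumann algebra with trace $\tau$. We write $S_n\to S$ \emph{in measure} if there are projections $p_n\in L(\Gamma)$ with $\tau(p_n)\to1$ and $\|(S_n-S)p_n\|\to0$. This convergence is compatible with sums and products of sequences \cite{Ne74}.

\begin{lemma}\label{lem:measure}
Let $E\subseteq\Gamma$. Suppose that each $u(\gamma)$, $\gamma\in\Gamma$, is a limit in measure of a sequence in $\spn u(E)$. Then $u(E)g$ is complete in $\ell^2(\Gamma)$ for some $g\in\ell^2(\Gamma)$.
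\end{lemma}

\begin{proof}
By Baire's theorem and separability, it suffices to show that the open set
\[
O=\{g:\dist(f,\spn u(E)g)<\varepsilon\}
\]
is dense for all $f\in\ell^2(\Gamma)$ and $\varepsilon>0$. The invertible elements are norm dense in the finite von Neumann algebra $L(\Gamma)$, and they map $\delta_e$ to cyclic vectors. Hence the cyclic vectors are dense in $\ell^2(\Gamma)$.

Let $g_0$ be cyclic, and choose $S\in\spn u(\Gamma)$ with $\|Sg_0-f\|<\varepsilon$. Take $S_n\in\spn u(E)$ converging to $S$ in measure, with projections $p_n$ as above. Then $p_n\to I$ strongly, so $p_ng_0\to g_0$ and $S_np_ng_0\to Sg_0$. Thus $p_ng_0\in O$ for large $n$.
\end{proof}

By Runge's theorem, $1/z$ is a uniform limit of polynomials on any proper closed arc of $\T$. So there are polynomials $q_i$ with $q_i(0)=0$ and $|q_i-1|<1/i$ on $\T$ outside an arc of length $1/i$. If $\gamma$ has infinite order, then the spectral distribution of $u(\gamma)$ is the Haar measure of $\T$. Therefore
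\begin{equation}\label{eq:runge}
q_i(u(\gamma_i))\to I\quad\text{in measure}
\end{equation}
for every sequence $(\gamma_i)$ of elements of infinite order. This device goes back to Landau \cite{La64}. The set $E$ in the next proof is a simple relative of the sparse spectra of Kozma and Olevskii \cite{KO01}; compare also \cite{Wa04}.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(i)]
The cocycle of $\pi$ is trivial on $\Gamma=\Z^2$, and $\pi(\Z^2)1_{[0,1]}$ is an orthonormal basis. So $\pi|_\Gamma$ is equivalent to $u$.

Let $(\gamma_i)_{i\in\N}$ list every element of $\Z^2$ infinitely often, and put
\[
E_i=\{\pm(\gamma_i+(jN_i,0)):1\leq j\leq\deg q_i\},\qquad E=\bigcup_{i\in\N}E_i .
\]
Here $N_i\in\N$ is chosen inductively so large that the points of $E_i$ have distance at least $i$ from each other and from $E_1\cup\dots\cup E_{i-1}$. For each $i$, the set $E$ is $i$-separated after removing finitely many points, so $D^+(E)=0$.

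The operator $u(\gamma_i)q_i(u(N_i,0))$ lies in $\spn u(E)$. By \eqref{eq:runge}, it tends to $u(\gamma)$ in measure along the indices with $\gamma_i=\gamma$. Lemma~\ref{lem:measure} provides $g\in L^2(\R)$ such that $\pi(E)g$ is complete.

Set $\Lambda_k=(k\Z\times\Z)\cup E$. This is a symmetric, relatively dense subset of $\Z^2$ containing $0$, and
\[
\Lambda_k+\Lambda_k\subseteq\Z^2=\Lambda_k+\{(j,0):0\leq j<k\}.
\]
So $\Lambda_k$ is a uniform $k$-approximate lattice. Both of its Beurling densities equal $1/k$, and $\pi(\Lambda_k)g$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(ii)]
Let $\Gamma=\langle a,a',b,b'\mid[a,a'][b,b']\rangle$ be a surface group of genus two, realized as a uniform lattice in $G=\PSL_2(\R)$. Then $L(\Gamma)$ is a factor. By the Atiyah--Schmid formula, $\Hpi$ is an $L(\Gamma)$-module of dimension $\vol(G/\Gamma)d_\pi$; see \cite[Section 3.3]{GHJ89}. For the unweighted Bergman space this number is the hyperbolic area of the surface divided by $4\pi$, which is $1$. Hence $\pi|_\Gamma$ is equivalent to $u$.

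\medskip\noindent\textbf{Step 1.} We define a quasimorphism of the type introduced by Rolli \cite{Rol09}. Let $\theta$ be the homomorphism from $\Gamma$ onto the free group on $a,b$ that kills $a'$ and $b'$. Write $\theta(\gamma)$ as an alternating product of non-zero powers of $a$ and $b$. Let $\psi(\gamma)$ be the sum of the signs of the exponents of $a$ in this product. Then
\begin{equation}\label{eq:quasi}
\psi(\gamma^{-1})=-\psi(\gamma),\qquad|\psi(\gamma\gamma')-\psi(\gamma)-\psi(\gamma')|\leq1 .
\end{equation}
Indeed, when two such products are multiplied, powers that cancel contribute opposite signs, and at most one further pair of powers merges.

For each $\gamma$ there is $\epsilon=\epsilon(\gamma)\in\{\pm1\}$ such that the reduced form of $\theta(\gamma)b^\epsilon$ ends in a non-zero power of $b$. For non-zero integers $n_1,\dots,n_l$ and any $m\in\Z$, we then have
\begin{equation}\label{eq:append}
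\psi(\gamma\,b^\epsilon a^{n_1}\cdots b^\epsilon a^{n_l}\,b^m)=\psi(\gamma)+\sgn n_1+\dots+\sgn n_l .
\end{equation}

\medskip\noindent\textbf{Step 2.} We find a complete system over $E=\psi^{-1}(0)$. Let $\gamma\in\Gamma\setminus E$, and put $l=|\psi(\gamma)|$, $j=-\sgn\psi(\gamma)$ and $\epsilon=\epsilon(\gamma)$. Since $q_i(0)=0$, \eqref{eq:append} shows that
\[
u(\gamma)\big(u(b^\epsilon)\,q_i(u(a^j))\big)^l\,u(b^{-\epsilon l})\in\spn u(E).
\]
By \eqref{eq:runge}, these operators converge to $u(\gamma)$ in measure as $i\to\infty$. Lemma~\ref{lem:measure} gives $g\in\Hpi$ such that $\pi(E)g$ is complete.

\medskip\noindent\textbf{Step 3.} Put $\Lambda_n=\psi^{-1}(3n\Z)$. This set is symmetric and contains $E$, so $\pi(\Lambda_n)g$ is complete. Let $F$ consist of $e$ and the four elements $a^{\pm1}b^{\pm1}$. By \eqref{eq:append}, right multiplication by a suitable element of $F^{-1}$ raises or lowers $\psi(\gamma)$ by $1$, as desired. Together with \eqref{eq:quasi}, this gives $\Lambda_n^2\subseteq\Lambda_nF$ and $\Gamma=\Lambda_nF^{3n}$. So $\Lambda_n$ is a uniform $5$-approximate lattice.

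Since $\psi((ab)^{3j})=3j$, \eqref{eq:quasi} shows that
\[
\psi(\lambda(ab)^{3j})\in3n\Z+3j+\{-1,0,1\},\qquad\lambda\in\Lambda_n .
\]
Hence the elements $\lambda(ab)^{3j}$ with $\lambda\in\Lambda_n$ and $0\leq j<n$ are pairwise distinct. Let $\mathcal F\subseteq G$ be the preimage of the interior of a fundamental polygon for $\Gamma$. The sets $\gamma\mathcal F$, $\gamma\in\Gamma$, are disjoint, and $\mu(\mathcal F)=\vol(G/\Gamma)=1/d_\pi$. Define $B_n$ by
\[
B_n^{-1}=\bigcup_{0\leq j<n}(ab)^{3j}\mathcal F .
\]
Then $B_n$ is open, $\mu(B_n)=n/d_\pi$, and the sets $\lambda B_n^{-1}$, $\lambda\in\Lambda_n$, are disjoint. The last property says that $|\Lambda_n\cap xB_n|\leq1$ for all $x\in G$.
\end{proof}

\section{Examples}\label{sec:examples}

We begin with Gabor systems, where Theorem~\ref{thm:model} can be compared directly with \eqref{eq:EV}.

\begin{example}[Gabor systems over quasicrystals]
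Let $\pi$ be given by \eqref{eq:gabor}, and let $(\R^{2d},H,\Gamma)$ be a cut-and-project scheme. Then $H$ is abelian, and $\sigma(\gamma,\lambda)\overline{\sigma(\lambda,\gamma)}=e^{2\pi i[\gamma,\lambda]}$ for a symplectic form $[\cdot,\cdot]$.

Let $\Delta$ be the set of $y\in\R^{2d}$ such that $e^{2\pi i[\gamma_n,y]}\to1$ whenever $\gamma_n^*\to e$. For $y\in\Delta$ there is a continuous character $\chi$ of $H$ with $e^{2\pi i[\gamma,y]}=\chi(\gamma^*)$ for all $\gamma\in\Gamma$. Then $(x,t)\mapsto e^{2\pi i[x,y]}\overline{\chi(t)}$ is a character of the compact metrizable group $(\R^{2d}\times H)/\Gamma$. Hence $\Delta$ is countable. For $s>0$, the dilated lattice $\{(s\gamma,\gamma^*):\gamma\in\Gamma\}$ satisfies (k2) at every non-zero point, unless $s^2\lambda\in\Delta$ for some $\lambda\in\Gamma\setminus\{0\}$. This excludes only countably many $s$.

Let $\Lambda=\Gamma_W$, where $W$ is compact with non-empty interior and null boundary. By Theorem~\ref{thm:model}, no Gabor system over $s\Lambda$ is complete when $D^-(s\Lambda)<1$. For all but countably many $s$ with $D^-(s\Lambda)>1$, a complete one exists. For $d=1$ the Gaussian works for every such $s$ \cite{Ly92,SW92}, so the threshold is then $1$ without exception. For $d\geq2$ we are not aware of an earlier existence result for general model sets with a single generator.

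Suppose that $H=\R^m$ and that $W$ is a symmetric convex body. If $\Lambda+\Lambda\subseteq\Lambda+F$, then we may assume $F\subseteq\Gamma$, and taking closures in $H$ gives $2W\subseteq W+F^*$. So $|F|\geq2^m$. The best bound obtainable from \eqref{eq:EV} is therefore at most $2^{-m}$, whereas Theorem~\ref{thm:model} gives $D^-(\Lambda)\geq1$.
\end{example}

In the next example the group is not amenable and the lattice is not uniform.

\begin{example}[Arithmetic model sets in $\PSL_2(\R)$]
Let $(G,H,\Gamma)$ be a scheme in which $H$ is connected with trivial center and $\gamma\mapsto\gamma^*$ is injective. Suppose that (k1) fails for $\lambda$ and an open unit neighborhood $U$. By density of $\{\gamma^*:\gamma\in\Gamma\}$, the continuous map $t\mapsto t\lambda^*t^{-1}$ takes finitely many values on $U$. The centralizer of $\lambda^*$ is then open, so $\lambda^*$ is central and $\lambda=e$. Thus Kleppner's condition holds for every cocycle.

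This applies to $G=H=\PSL_2(\R)$ and $\Gamma=\PSL_2(\Z[\sqrt2])$, where $\gamma^*$ is the Galois conjugate of $\gamma$. Let $\pi$ be any projective discrete series representation of $G$, for instance one on a weighted Bergman space. Let $W$ be a compact window with null boundary. Then $\Gamma_W$ carries a complete coherent system if $\dens(W)>d_\pi$, and it carries none if $\dens(W)<d_\pi$.
\end{example}

Our last example uses that irreducibility entered the proofs of Theorems~\ref{thm:approx} and \ref{thm:model} only through the existence of a vector $\eta$ with $\|\eta\|^2=d_\pi$ satisfying \eqref{eq:ortho}.

\begin{example}[Exponential systems]
Let $S\subseteq\R^d$ be a measurable set of finite positive measure, not necessarily bounded. Let $G=\R^d$ act on $L^2(S)$ by $\pi(x)f=e^{2\pi ix\cdot}f$. Then \eqref{eq:ortho} holds for $\eta=1_S$, and $\|\eta\|^2=|S|$. Hence, if $(e^{2\pi i\lambda\cdot}g)_{\lambda\in\Gamma_W}$ is complete in $L^2(S)$ for some $g\in L^2(S)$, then $\dens(W)\geq|S|$. By Landau's example \cite{La64}, the corresponding statement fails for arbitrarily small perturbations of $\Z$.
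\end{example}

\end{document}
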